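\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{asC}{Assumption (C)}
\newtheorem*{asI}{Assumption (I)}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{Almost Full Revelation with \emph{Nearly} Aligned Preferences in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-round cheap talk about a multidimensional state when the sender's preference is close to the receiver's. In one dimension, the best equilibrium approaches full revelation as the conflict vanishes. In higher dimensions this can fail.

We prove that it nevertheless holds for generic priors, in every dimension and without single crossing. The result is uniform over sender preferences, which may be non-smooth and privately known.

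With quadratic losses, the receiver's loss vanishes at a polynomial rate for almost every $C^s$ prior, $s\ge1$. Under a constant bias it cannot vanish faster than linearly, and a generic $C^1$ prior comes arbitrarily close to the linear rate along a sequence of biases.
\end{abstract}

The central lesson of cheap talk is that parties with closer interests can say more. In the model of Crawford and Sobel (1982) this lesson has a limiting form: as the sender's preference approaches the receiver's, the best equilibrium approaches full revelation (Spector, 2000; Agastya, Bag and Chakraborty, 2015). This is what allows a modeller to neglect a small conflict of interest.

These results concern a one-dimensional state, and their proofs depend on it. An equilibrium is a list of cutoffs, each determined by the previous two, so a fine equilibrium can be built by working from one end of the state space to the other. With more dimensions there is no such recursion. Each message borders several others, and the conditions along all these borders must be solved at once. To our knowledge it has remained open whether a small conflict permits almost full revelation in more than one dimension. This is so even with quadratic losses and a constant bias, apart from special cases such as independent coordinates.

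We answer this question. The receiver has a smooth concave payoff $u$, and the sender's payoff is
\[
u_S(a,\theta,\omega)=u(a,\theta)+v(a,\theta,\omega),\qquad |v|\le\epsilon,
\]
where $a\in\R^n$ is the action, $\theta\in\R^d$ is the state, and $\omega$ is a private taste shock. The perturbation $v$ need only be continuous in the action.

The one-dimensional theorem does not extend to every prior. Section~\ref{sec:frag} gives an example on a disc in which an arbitrarily small conflict leaves only uninformative outcomes.

Our main result, Theorem~\ref{thm:main}, is that such failures are exceptional. For a generic prior, in both the measure-theoretic and the topological sense, \emph{every} sender who is close enough to the receiver has an equilibrium in which the action is nearly ideal in almost every state.

The proof starts from the best menus of $N$ actions in the game without conflict. Such a menu survives a small conflict if the receiver's incentives push every nearby menu back towards it. This is not automatic, since the best menus can form a circle around which the conflict drives the receiver. We show that the prior contains enough freedom to rule this out. Changing it inside the region served by one action pushes on that action and on no other.

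Section~\ref{sec:rates} makes the argument quantitative for quadratic losses. For almost every $C^s$ prior, any bias of size $\epsilon$ admits an equilibrium with loss at most $\epsilon^\gamma$, for each $\gamma<4/(5d+4s+2)$ (Theorem~\ref{thm:rate}). We do not claim that this exponent is sharp. For a constant bias the exponent cannot exceed one, and a generic $C^1$ prior attains exponent one along a sequence of biases (Theorem~\ref{thm:linear}).

\subsubsection*{Related Literature}

\paragraph{Small Conflicts} The closest results are those of Spector (2000) and Agastya, Bag and Chakraborty (2015). Dilm\'e (2022) refines them with a first-order description of equilibria. All three work with a scalar state and action under single crossing. We drop these restrictions, at the price of an exceptional set of priors that cannot be avoided.

\paragraph{Multidimensional Cheap Talk} Much of this literature concerns several senders (Battaglini, 2002) or large conflicts (Levy and Razin, 2007; Chakraborty and Harbaugh, 2010). Chakraborty and Harbaugh (2007) construct equilibria that rank symmetric issues, and show that they survive small asymmetries. For quadratic losses, S\'emirat (2019) finds two-message equilibria for a uniform planar state. Kaz{\i}kl{\i}, Gezici and Y\"uksel (2023) determine when i.i.d.\ coordinates allow linear equilibria, which reveal directions orthogonal to the bias. Kartik and Kleiner (2024) characterize the preferences that make equilibrium cells convex, and Lipnowski and Ravid (2026) study a receiver confined to linear rules of low rank. None of these papers gives equilibria approaching full revelation for a general prior in a fixed dimension.

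Our optimal menus are the efficient languages studied under exactly common interests by J\"ager, Metzger and Riedel (2011).

\paragraph{Generic Regularity} That regular equilibria survive perturbations, including private ones, goes back to Harsanyi (1973). His genericity argument uses Sard's theorem, but our objective is a maximum of smooth functions and need not be smooth. We adapt instead the argument behind Jensen's (1988) lemma on linear perturbations of semiconvex functions; see also Drusvyatskiy and Lewis (2011). The quantitative version resembles the isolation arguments of smoothed analysis (Beier and V\"ocking, 2006). It uses the uniform size of the cells of optimal quantizers, which is known (Gruber, 2004; Graf, Luschgy and Pag\`es, 2012), and which we reprove in the form we need.

\section{Model}

The state $\theta$ lies in a compact convex set $\Theta\subset\R^d$ with nonempty interior. A \emph{prior} is a continuous, strictly positive function $\rho$ on $\Theta$, and the state has density proportional to $\rho$. We do not normalize priors, since their scale is irrelevant.

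The sender observes $\theta$ and an independent shock $\omega$, drawn from an arbitrary probability space. She sends one message from an infinite standard Borel space, and the receiver chooses $a\in\R^n$. The receiver's payoff $u(a,\theta)$ satisfies two assumptions.

\begin{asC}
The function $u$ and its first and second derivatives in $a$ are continuous on $\R^n\times\Theta$. It is strictly concave in $a$, and tends to $-\infty$ as $|a|\to\infty$, uniformly in $\theta$.
\end{asC}

\begin{asI}
For all $a$ and all $\delta\in\R^n\setminus\{0\}$, the function $\theta\mapsto\delta\cdot\nabla_a u(a,\theta)$ does not vanish identically on any nonempty open set.
\end{asI}

Assumption (I) says that information matters for every component of the decision. It holds whenever the matrix of cross derivatives $\nabla_\theta\nabla_a u$ has rank $n$. In particular it holds under the Crawford--Sobel sorting condition, and for $u=-|a-\theta|^2$.

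The sender's payoff $u_S(a,\theta,\omega)$ is measurable, continuous in $a$, and bounded when $a$ ranges over a bounded set. Fix $R_0$ such that $u(a,\theta)<u(0,\theta)$ for all $\theta$ whenever $|a|>R_0$. The \emph{conflict} is the supremum of $|u_S-u|$ over all $\theta$, $\omega$ and $|a|\le R_0+1$.

Equilibrium means perfect Bayesian equilibrium. The sender may randomize, while strict concavity makes the receiver's strategy pure. Write $u^*(\theta)=\max_a u(a,\theta)$.

\begin{defn}
An equilibrium is \emph{$\eta$-revealing} if $u(a,\theta)\ge u^*(\theta)-\eta$ with probability one.

\emph{Revelation is robust} at $\rho$ if for every $\eta>0$ there is $\epsilon>0$ with the following property. For every prior $\rho'$ with $\|\rho'-\rho\|_\infty\le\epsilon$ and every sender payoff with conflict at most $\epsilon$, there is an $\eta$-revealing equilibrium.
\end{defn}

By compactness and strict concavity, a small $\eta$ places the action uniformly close to the receiver's ideal action.

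\subsection{Menus}

A \emph{menu} is a list of actions $z=(z_1,\dots,z_N)$. Without conflict, its value is
\[
J(z)=\int_\Theta U_z(\theta)\rho(\theta)\,d\theta,\qquad\text{where } U_z(\theta)=\max_i u(z_i,\theta).
\]
A menu is \emph{optimal} if it maximizes $J$ among menus of its size.

\begin{lem}\label{lem:opt}
Optimal menus of every size exist. Each action in an optimal menu has norm at most $R_0$, and is the uniquely best action of the menu on a nonempty open set of states. As $N\to\infty$, $\max_\theta(u^*-U_z)\to0$ uniformly over optimal menus of size $N$.
\end{lem}

To reintroduce conflict, call a measurable map $\sigma$ from types $(\theta,\omega)$ to probability vectors on $\{1,\dots,N\}$ an \emph{assignment}. Let
\[
J(z,\sigma)=\int_\Theta\sum_i\E_\omega[\sigma_i]\,u(z_i,\theta)\rho\,d\theta,
\]
so that $J(z)=\max_\sigma J(z,\sigma)$. Let $\Gamma(z)$ be the set of gradients $\nabla_zJ(z,\sigma)$, as $\sigma$ ranges over the assignments that give almost every type her favorite actions in $z$ under $u_S$. These are the directions in which the receiver wishes to revise the menu once the sender has responded to it.

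\begin{lem}\label{lem:fix}
Let $B$ be a closed ball of menus centered at $z^*$. Suppose $g\cdot(z-z^*)<0$ for all $z\in\partial B$ and $g\in\Gamma(z)$. Then for some $z\in B$ there is an equilibrium in which almost every type induces one of her favorite actions in $z$.
\end{lem}

Both lemmas are proved in the Appendix.

\section{Fragility}\label{sec:frag}

We first show that some restriction on the prior is necessary. Let $d=n\ge2$, let $\Theta$ be the unit ball, and let $u=-|a-\theta|^2$. Let $A$ be the skew-symmetric matrix that turns each of the coordinate planes $(1,2),(3,4),\dots$ by a right angle, and annihilates the last coordinate when $d$ is odd. Then $P=-A^2$ is the projection onto the first $2\lfloor d/2\rfloor$ coordinates. The sender's ideal action is the state rotated by a small angle:
\[
u_S=-|a-T\theta|^2,\qquad T=e^{\epsilon A}.
\]

\begin{prop}\label{prop:frag}
If $\rho$ is radial and $0<\epsilon<\pi$, then $Pa=0$ almost surely in every equilibrium. In particular, revelation is not robust at $\rho$.
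\end{prop}

\begin{proof}
Let $Z$ be the set of actions that the receiver takes after some message, and let $U(\theta)=\dist(T\theta,Z)^2$. This function is locally Lipschitz, hence differentiable almost everywhere. If $\theta$ induces $a$, then $|T\theta'-a|^2\ge U(\theta')$ for all $\theta'$, with equality at $\theta$. Thus $\nabla U(\theta)=2T^\top(T\theta-a)$ almost surely.

Since $\rho$ is radial, $\E[U(e^{tA}\theta)]$ does not depend on $t$. Differentiating at $t=0$, and using $\theta\cdot A\theta=0$, gives
\[
0=\E[\nabla U\cdot A\theta]=-2\,\E[a\cdot TA\theta].
\]
The receiver's optimality implies $a=\E[\theta\mid a]$, and $TA=A\cos\epsilon-P\sin\epsilon$. Therefore $0=\E[a\cdot TAa]=-\sin\epsilon\;\E|Pa|^2$.
\end{proof}

In even dimensions the receiver thus takes the babbling action in every equilibrium. The cause is that any rotation of an optimal menu is optimal. Nothing holds a menu in place, so the slightest rotational bias keeps it turning.

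\section{Generic Robustness}\label{sec:gen}

To say that this situation is rare we need a notion of a random prior. Fix an integer $s\ge0$ and a smooth function $\varphi\ge0$, not identically zero, with compact support in $(0,1)^d$. For each dyadic cube $Q=2^{-k}(m+[0,1]^d)\subset\Theta$ of level $k=k(Q)\ge1$, where $m\in\mathbb Z^d$, put $\varphi_Q(\theta)=\varphi(2^k\theta-m)$. Given a prior $\rho_0\in C^s(\Theta)$ and $\lambda>0$, let
\begin{equation}\label{eq:random}
\rho_\xi=\rho_0+\sum_Q w_{k(Q)}\,\xi_Q\,\varphi_Q,\qquad w_k=\lambda k^{-2}2^{-ks},
\end{equation}
where the $\xi_Q$ are independent and uniform on $[0,1]$. Cubes of one level do not overlap. Hence the series converges in $C^s$, and $\|\rho_\xi-\rho_0\|_{C^s}\le C\lambda$.

\begin{defn}
A property holds for \emph{almost every $C^s$ prior} if, for every prior $\rho_0\in C^s(\Theta)$ and every $\lambda>0$, it holds for $\rho_\xi$ with probability one.\footnote{This is a concrete form of prevalence (Hunt, Sauer and Yorke, 1992). Since $\lambda$ is arbitrary, such a property holds on a dense set.}
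\end{defn}

\begin{thm}\label{thm:main}
Under Assumptions (C) and (I), revelation is robust at almost every $C^s$ prior. It is also robust at every prior in a residual subset of the $C^s$ priors.
\end{thm}

The proof rests on a notion of regularity that does not require $J$ to be smooth. A function is \emph{locally semiconvex} if near each point it becomes convex after adding $C|z|^2$ for some $C$. The function $J$ is locally semiconvex, because it is a supremum of functions $J(\cdot,\sigma)$ whose Hessians are locally uniformly bounded. Its subdifferential $\partial J(z)$ is the nonempty set of $p$ with
\[
J(z')\ge J(z)+p\cdot(z'-z)+o(|z'-z|).
\]

\begin{defn}
An optimal menu $z^*$ is \emph{regular} if $p\cdot(z-z^*)<0$ for all $z\ne z^*$ sufficiently close to $z^*$ and all $p\in\partial J(z)$.
\end{defn}

Regular menus survive every small conflict.

\begin{prop}\label{prop:persist}
Let $z^*$ be a regular optimal menu for $\rho$. For every sufficiently small $r>0$ there is $\epsilon>0$ such that, whenever $\|\rho'-\rho\|_\infty\le\epsilon$ and the conflict is at most $\epsilon$, the hypothesis of Lemma~\ref{lem:fix} holds under $\rho'$ on the ball of radius $r$ about $z^*$.
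\end{prop}

\begin{proof}
Take $r<1$ small enough for the definition of regularity, and suppose the claim fails. Then there are $\epsilon_m\to0$, priors $\rho_m$ with value functions $J_m$, menus $z^m$ on the sphere, and sender best responses $\sigma^m$, whose gradients $g^m$ satisfy $g^m\cdot(z^m-z^*)\ge0$.

Under $\sigma^m$, the receiver's payoff is within $2\epsilon_m$ of $U_{z^m}$ almost surely. So for all $z'$ with $|z'-z^*|\le1$,
\[
J_m(z')\ge J_m(z',\sigma^m)\ge J_m(z^m)-C\epsilon_m+g^m\cdot(z'-z^m)-C|z'-z^m|^2 .
\]
The $g^m$ are bounded, so along a subsequence $z^m\to z$ and $g^m\to p$. The inequality gives $p\in\partial J(z)$. But $p\cdot(z-z^*)\ge0$, contradicting regularity.
\end{proof}

It remains to find regular menus. We use Alexandrov's theorem in the following form (Villani, 2009, Theorem 14.25). If $G$ is locally semiconvex on an open set, then at almost every $y$ it has a second-order Taylor expansion, with Hessian $H$, and
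\begin{equation}\label{eq:alex}
\sup_{p\in\partial G(y')}|p-\nabla G(y)-H(y'-y)|=o(|y'-y|).
\end{equation}

\begin{prop}\label{prop:regular}
For almost every $C^s$ prior, all optimal menus of all sizes are regular.
\end{prop}

\begin{proof}
\textbf{(1) Charts.} A \emph{chart} consists of a size $N$, an open ball $B$ of menus with rational center and radius, and $n$ dyadic cubes $Q$ for each $i\le N$. We write $i(Q)$ for the index to which $Q$ belongs, and require two things:
\begin{itemize}
\item for all $z\in B$, the action $z_{i(Q)}$ is uniquely best in $z$ throughout $Q$;
\item the map $\Phi=(\Phi_Q)_Q$, where $\Phi_Q(z)=\int\varphi_Q(\theta)u(z_{i(Q)},\theta)\,d\theta$, is a $C^2$ diffeomorphism from $B$ onto an open set $Y\subset\R^{nN}$.
\end{itemize}
There are countably many charts, and they do not depend on the prior.

Every optimal menu $z^*$ lies in a chart. Indeed, by Lemma~\ref{lem:opt} the action $z_i^*$ is uniquely best on an open set $O_i$. By Assumption (I), the vectors $\nabla_au(z_i^*,\theta)$ with $\theta\in O_i$ span $\R^n$. By continuity there are $n$ small cubes in $O_i$ for which the vectors $\int\varphi_Q\nabla_au(z_i^*,\theta)\,d\theta$ are independent. Then $D\Phi(z^*)$ is invertible, and a small enough rational ball containing $z^*$ completes the chart.

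It therefore suffices to fix a chart, condition on all coefficients except those of its cubes, and show that almost surely every optimal menu in $B$ is regular.\footnote{The set of $\xi$ having a non-regular optimal menu in $B$ is a projection of a Borel set, so it is measurable and Fubini's theorem applies.}

\textbf{(2) The perturbation is linear.} Let $x=(w_{k(Q)}\xi_Q)_Q\in\R^{nN}$, a random vector with a density. Let $J_0$ be the value function when $x=0$. On $B$ we have $J(z)=J_0(z)+x\cdot\Phi(z)$.

The function $G=J_0\circ\Phi^{-1}$ is locally semiconvex on $Y$, for the same reason as $J$. If $z^*\in B$ is optimal, then $\Phi(z^*)$ maximizes $G(y)+x\cdot y$ over $Y$.

Let $Y_0$ be the set of points that maximize $G(y)+x\cdot y$ over $Y$ for some $x\in\R^{nN}$. At such a point $\partial G(y)=\{-x\}$, so $x$ is a function $X(y)$ of $y\in Y_0$. We claim that $X$ is locally Lipschitz. Take nearby points $y_1,y_2\in Y_0$, and write $x_i=X(y_i)$ and $\Delta=y_1-y_2$. For $|v|=|\Delta|$, semiconvexity and maximality give
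\begin{gather*}
G(y_1)-x_1\cdot v-C|v|^2\le G(y_1+v)\le G(y_2)-x_2\cdot(\Delta+v),\\
G(y_2)-x_2\cdot\Delta-C|\Delta|^2\le G(y_1).
\end{gather*}
Adding these yields $(x_2-x_1)\cdot v\le2C|\Delta|^2$. Hence $|x_1-x_2|\le2C|\Delta|$.

\textbf{(3) Nondegeneracy.} The points of $Y_0$ at which Alexandrov's theorem fails form a null set, so their image under $X$ is null. At the other points $X$ has derivative $-H$ relative to $Y_0$. By the area formula, the points with $\det H=0$ also have a null image.

Thus for almost every $x$, each maximizer $y^*=\Phi(z^*)$ satisfies \eqref{eq:alex} with $H$ nonsingular. Since $y^*$ is a maximizer, $H$ is negative definite. The chain rule gives $\partial J(z)=D\Phi(z)^\top(\partial G(\Phi(z))+x)$. So, writing $v=D\Phi(z^*)(z-z^*)$, uniformly over $p\in\partial J(z)$ we have
\[
p\cdot(z-z^*)=v\cdot Hv+o(|z-z^*|^2).
\]
This is negative for $z\ne z^*$ close to $z^*$.
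\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ satisfy Proposition~\ref{prop:regular}, and fix $\eta>0$. By Lemma~\ref{lem:opt} there is an optimal menu $z^*$ with $U_{z^*}\ge u^*-\eta/3$. Choose $r$ small enough for Proposition~\ref{prop:persist}, and so that $U_z\ge u^*-2\eta/3$ whenever $|z-z^*|\le r$. Then choose $\epsilon\le\eta/6$ as in that proposition.

Lemma~\ref{lem:fix} gives an equilibrium in which the sender picks her favorite action from such a menu $z$. The receiver's payoff is then at least $U_z-2\epsilon\ge u^*-\eta$. This proves the first claim.

For fixed $\eta$, the set of priors for which some $\epsilon$ works is open: if $\epsilon$ works at $\rho$, then $\epsilon/2$ works within uniform distance $\epsilon/2$ of $\rho$. By the first claim it is dense in the $C^s$ priors. Intersecting over $\eta=1,\frac12,\frac13,\dots$ proves the second claim.
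\end{proof}

\section{Rates of Revelation}\label{sec:rates}

We now specialize to $n=d$ and
\[
u=-|a-\theta|^2,\qquad u_S=-|a-\theta-\beta(\theta,\omega)|^2,
\]
where the \emph{bias} $\beta$ is any bounded measurable function.

\begin{thm}\label{thm:rate}
Let $s\ge1$ and $\gamma<4/(5d+4s+2)$. For almost every $C^s$ prior there is $\epsilon_0>0$ with the following property. Whenever $0<\epsilon\le\epsilon_0$ and $\sup|\beta|\le\epsilon$, there is an equilibrium in which $|a-\theta|^2\le\epsilon^\gamma$ almost surely.
\end{thm}

We need to know both how strongly an optimal menu is held in place and over what distance this force can be trusted. The second question is geometric, and the next two lemmas answer it.

Write $D=-J$, and let $V_i$ be the set of states in $\Theta$ to which $z_i$ is a nearest action. If the actions are distinct, then
\[
\nabla_{z_i}D=2\int_{V_i}(z_i-\theta)\rho\,d\theta.
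\]
For menus of size $N\ge2$ put $h=N^{-1/d}$. Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\Theta$, on upper, lower and Lipschitz bounds for the prior, and on $\varphi$, $s$ and $\lambda$. In particular they are uniform over $N$ and over the priors in \eqref{eq:random}.

\begin{lem}[Cell Shapes]\label{lem:shape}
In an optimal menu, $B(z_i,ch)\subset V_i\subset B(z_i,Ch)$ for every $i$.
\end{lem}

\begin{lem}[Local Expansion]\label{lem:expand}
Let $z^*$ be an optimal menu for a Lipschitz prior. There is a quadratic form $q$ on $\R^{dN}$ such that, for $|\delta|\le ch$,
\begin{equation}\label{eq:cubic}
|\nabla D(z^*+\delta)\cdot\delta-q(\delta)|\le Ch^{d-1}|\delta|^3 .
\end{equation}
If also $\sup|\beta|\le\epsilon\le ch$, then every $g\in\Gamma(z^*+\delta)$ satisfies
\begin{equation}\label{eq:force}
|g+\nabla D(z^*+\delta)|\le C\epsilon h^{d/2}.
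\end{equation}
\end{lem}

These are proved in the Appendix. Randomness enters only in the next step, which bounds $q$ from below. If $q$ were nearly flat in some direction, the optimal menu would react sharply to one of the coefficients $\xi_Q$. But the optimal loss is concave in that coefficient and has bounded slope, so sharp reactions occupy only a small part of its range.

Set $N_k=\lfloor(c_02^k)^d\rfloor$ and $h_k=N_k^{-1/d}$, so that $h_k$ is comparable to $2^{-k}$. Choose $c_0$ small enough that, for large $k$, the middle half of each inner ball in Lemma~\ref{lem:shape} contains a cube $Q$ of level $k$ together with its translates $Q+2^{-k}e_1,\dots,Q+2^{-k}e_d$.

\begin{lem}[Curvature]\label{lem:curv}
Almost surely, for all large $k$, every optimal menu of size $N_k$ for $\rho_\xi$ satisfies
\[
q(\delta)\ge c\,k^{-4}h_k^{2d+s}|\delta|^2\qquad\text{for all }\delta.
\]
\end{lem}

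\begin{proof}
Fix $k$ and write $w=w_k$ and $h=h_k$. Let $W(\xi)$ be the minimum of $D$ over menus of size $N_k$ under $\rho_\xi$. For a cube $Q$ of level $k$, let
\[
\Psi_Q(z)=\int\varphi_Q(\theta)\min_i|\theta-z_i|^2\,d\theta.
\]

\textbf{(1) The value has little curvature.} For fixed $z$, the loss $D(z)$ is affine in $\xi_Q$ with slope $w\Psi_Q(z)$. So $W$ is concave in $\xi_Q$, and $w\Psi_Q(z^*)$ is a supergradient whenever $z^*$ is optimal. By Lemma~\ref{lem:shape}, these supergradients lie in $[0,Cwh^{d+2}]$.

Hence $W$ almost surely has a second-order expansion in $\xi_Q$, and $\Lambda_Q=-\partial^2W/\partial\xi_Q^2\ge0$ satisfies $\int_0^1\Lambda_Q\,d\xi_Q\le Cwh^{d+2}$. There are at most $Ch^{-d}$ cubes of level $k$, so $\E\sum_Q\Lambda_Q\le Cwh^2$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:BC}
\sum_{k(Q)=k}\Lambda_Q\le k^2wh^2\qquad\text{for all large }k.
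\end{equation}

\textbf{(2) The menu has much curvature.} Fix such a $\xi$, an optimal menu $z^*$ and a direction $\delta$. Integrating \eqref{eq:cubic} along a ray gives
\[
D(z^*+\tau\delta)=W(\xi)+\tfrac12\tau^2q(\delta)+o(\tau^2),
\]
so $q(\delta)\ge0$. Let $Q$ be one of the $d+1$ cubes chosen inside $V_i$. It remains inside the $i$th cell for small $\tau$, so
\[
\Psi_Q(z^*+\tau\delta)=\Psi_Q(z^*)+\tau\alpha_Q+O(\tau^2),\qquad \alpha_Q=2\delta_i\cdot\int\varphi_Q(\theta)(z_i^*-\theta)\,d\theta.
\]
Now raise $\xi_Q$ by $t$. For any $\mu\in\R$, the new optimal loss is at most that of the menu $z^*+\mu t\delta$. The two losses agree to first order in $t$, and comparing their terms in $t^2$ gives
\[
-\tfrac12\Lambda_Q\le\tfrac12\mu^2q(\delta)+\mu w\alpha_Q .
\]
As $\mu$ is arbitrary, $w^2\alpha_Q^2\le\Lambda_Q\,q(\delta)$.

Translating $Q$ by $2^{-k}e_l$ changes $\alpha_Q$ by $-2\cdot2^{-k(d+1)}(\delta_i\cdot e_l)\int\varphi$. Summing over the chosen cubes of all cells therefore gives $\sum\alpha_Q^2\ge ch^{2d+2}|\delta|^2$. With \eqref{eq:BC},
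\[
cw^2h^{2d+2}|\delta|^2\le k^2wh^2q(\delta).
\]
Since $w\ge ck^{-2}h^s$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $\xi$ as in Lemma~\ref{lem:curv}, $k$ large, and an optimal menu $z^*$ of size $N_k$. Write $h=h_k$ and $\kappa=ck^{-4}h^{2d+s}$ for the curvature bound. Let $r=\kappa h^{1-d}/(2C)$, with $C$ as in \eqref{eq:cubic}. Then $r/h\to0$ as $k\to\infty$, so Lemma~\ref{lem:expand} applies. For $|\delta|=r$ and $g\in\Gamma(z^*+\delta)$,
\[
-g\cdot\delta\ge\kappa r^2-Ch^{d-1}r^3-C\epsilon h^{d/2}r\ge r\big(\tfrac12\kappa r-C\epsilon h^{d/2}\big).
\]
This is positive whenever $\epsilon\le\epsilon_k:=c\,k^{-8}h_k^{5d/2+2s+1}$, for a suitably small $c$.

Lemma~\ref{lem:fix} then gives an equilibrium in which the sender picks the action nearest to $\theta+\beta$ from a menu within $r$ of $z^*$. By Lemma~\ref{lem:shape}, $|a-\theta|\le Ch_k$.

Given a small $\epsilon$, use the largest $k$ with $\epsilon\le\epsilon_k$. Then $k=O(\log(1/\epsilon))$ and $\epsilon>\epsilon_{k+1}$. Hence $h_k^2\le C(\epsilon k^8)^{4/(5d+4s+2)}$, which is $o(\epsilon^\gamma)$.
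\end{proof}

\subsection{Constant Bias}

In the classical specification the bias is a constant vector $b$. Let $L(\rho,b)$ be the infimum of $\E|a-\theta|^2$ over equilibria. In the one-dimensional uniform model this is of order $|b|$. The next result shows how far that benchmark carries over.

\begin{thm}\label{thm:linear}
\begin{enumerate}
\item[(a)] For every Lipschitz prior $\rho$ there is $c>0$ such that $L(\rho,b)\ge c|b|$ for all small $b$.
\item[(b)] Let $e$ be a unit vector, and let $K$ be any positive function with $K(\epsilon)\to\infty$ as $\epsilon\to0$. For a residual set of $C^1$ priors,
\[
\liminf_{\epsilon\to0}\frac{L(\rho,\epsilon e)}{\epsilon K(\epsilon)}=0 .
\]
\end{enumerate}
\end{thm}

In particular, a generic $C^1$ prior satisfies
\[
\limsup_{\epsilon\to0}\frac{\log L(\rho,\epsilon e)}{\log\epsilon}=1
\]
in every dimension.

For (a), the bias displaces every cell in the same direction. Integration by parts shows that cells of width $h$ can absorb an average displacement of order only $h^2$. For (b), this scale is also what a $C^1$-small change in the prior can offset, since such a change can move the mean of each cell by a small multiple of $h^2$. The proof is in the Appendix.

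\section{Applications}

\subsection{Rich Languages}

A familiar feature of the one-dimensional model is that every number of actions can be supported once the bias is small enough. This too holds generically in any dimension.

\begin{cor}
Under Assumptions (C) and (I), almost every $C^s$ prior has the following property. For each $N$ there is $\epsilon_N>0$ such that every sender with conflict at most $\epsilon_N$ has an equilibrium inducing exactly $N$ actions.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:persist} and Lemma~\ref{lem:fix} to a regular optimal menu of size $N$. By Lemma~\ref{lem:opt}, each of its actions is best by a fixed margin on some ball of states. For small $r$ and $\epsilon$, the corresponding action of the equilibrium menu is the sender's unique favorite on that ball.
\end{proof}

The receiver need not know the direction of the sender's bias. The sender may also weigh the dimensions slightly differently from him, or have a loss that is not convex.

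\subsection{Delegation}

With a constant bias, a receiver who lets the sender choose the action incurs a loss of $|b|^2$. By Theorem~\ref{thm:linear}(a), for every Lipschitz prior this is smaller than the loss of every equilibrium once $b\ne0$ is small. The ranking found by Dessein (2002) for small biases therefore holds in every dimension. By Theorem~\ref{thm:rate}, for almost every $C^s$ prior with $s\ge1$ the gain from delegating vanishes at a polynomial rate.

\section{Conclusion}

Nearly aligned preferences permit almost full revelation in any dimension for generic priors, though not for all priors. In one dimension the order on the state space holds a fine language in place. In higher dimensions the asymmetries of the prior do so.

Two questions remain open. The first is whether the loss is $O(|b|)$ for \emph{all} small constant biases, for typical priors. We prove a smaller exponent for all small biases, and a nearly linear rate only along a sequence. The second concerns individual priors. Our results do not certify any particular prior, and the example of Section~\ref{sec:frag} uses a state-dependent bias. We do not know whether an arbitrarily small constant bias can prevent almost full revelation for some exceptional prior.

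\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Agastya, M., P. K. Bag and I. Chakraborty (2015). Proximate preferences and almost full revelation in the Crawford--Sobel game. \emph{Economic Theory Bulletin} 3.

Battaglini, M. (2002). Multiple referrals and multidimensional cheap talk. \emph{Econometrica} 70.

Beier, R. and B. V\"ocking (2006). Typical properties of winners and losers in discrete optimization. \emph{SIAM Journal on Computing} 35.

Chakraborty, A. and R. Harbaugh (2007). Comparative cheap talk. \emph{Journal of Economic Theory} 132.

Chakraborty, A. and R. Harbaugh (2010). Persuasion by cheap talk. \emph{American Economic Review} 100.

Crawford, V. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50.

Dessein, W. (2002). Authority and communication in organizations. \emph{Review of Economic Studies} 69.

Dilm\'e, F. (2022). Strategic communication with a small conflict of interest. \emph{Games and Economic Behavior} 134.

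Drusvyatskiy, D. and A. S. Lewis (2011). Generic nondegeneracy in convex optimization. \emph{Proceedings of the AMS} 139.

Graf, S., H. Luschgy and G. Pag\`es (2012). The local quantization behavior of absolutely continuous probabilities. \emph{Annals of Probability} 40.

Gruber, P. M. (2004). Optimum quantization and its applications. \emph{Advances in Mathematics} 186.

Harsanyi, J. (1973). Games with randomly disturbed payoffs. \emph{International Journal of Game Theory} 2.

Hunt, B., T. Sauer and J. Yorke (1992). Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bulletin of the AMS} 27.

J\"ager, G., L. Metzger and F. Riedel (2011). Voronoi languages. \emph{Games and Economic Behavior} 73.

Jensen, R. (1988). The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations. \emph{Archive for Rational Mechanics and Analysis} 101.

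Kartik, N. and A. Kleiner (2024). Convex choice. arXiv:2406.19063.

Kaz{\i}kl{\i}, E., S. Gezici and S. Y\"uksel (2023). Signaling games in multiple dimensions: geometric properties of equilibrium solutions. \emph{Automatica}; arXiv:2108.05240.

Levy, G. and R. Razin (2007). On the limits of communication in multidimensional cheap talk: a comment. \emph{Econometrica} 75.

Lipnowski, E. and D. Ravid (2026). Communicating about endogenous issues. arXiv:2609.00380.

S\'emirat, S. (2019). Strategic information transmission despite conflict. \emph{International Journal of Game Theory} 48.

Spector, D. (2000). Pure communication between agents with close preferences. \emph{Economics Letters} 66.

Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.\par}

\appendix
\section{Additional Proofs}

\subsection*{Menu Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
An action of norm greater than $R_0$ can be replaced by $0$ without lowering $J$. So the maximum $J_N$ over menus of size $N$ is attained.

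By Assumption (I), the closed set of states at which a given action is ideal has empty interior. Finitely many such sets cannot cover $\Theta$, so every menu is strictly improved by adding some action. Thus $J_N>J_{N-1}$.

An action of an optimal menu that is nowhere uniquely best could be deleted without loss, contradicting this inequality. By continuity, each action is therefore uniquely best on an open set. If its norm exceeded $R_0$, replacing it by $0$ would strictly raise $J$.

Finally, using fine nets of $\{|a|\le R_0\}$ as menus shows that $J_N\to\int u^*\rho$. For optimal menus, the functions $u^*-U_z$ are nonnegative and equicontinuous, and their integrals against $\rho$ tend to zero. Since $\rho$ is bounded below, they tend to zero uniformly.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
On $B$, the correspondence $\Gamma$ is bounded and has nonempty convex values. It also has a closed graph. To see this, let $z^m\to z$ and let $\sigma^m$ be a best response to $z^m$. Assignments form a weakly sequentially compact subset of $L^2$, so we may assume $\sigma^m\to\sigma$ weakly. By dominated convergence, the identity
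\[
\E\sum_i\sigma_i^mu_S(z_i^m,\theta,\omega)=\E\max_iu_S(z_i^m,\theta,\omega)
\]
passes to the limit, and so do the gradients. Thus $\sigma$ is a best response to $z$ with the limiting gradient.

Let $\pi$ be the nearest-point projection onto $B$. Kakutani's theorem, applied to $(z,g)\mapsto\{\pi(z+g)\}\times\Gamma(z)$, gives $z\in B$ and $g\in\Gamma(z)$ with $z=\pi(z+g)$. If $z\in\partial B$, then $g$ is a nonnegative multiple of $z-z^*$, contrary to the hypothesis. So $z$ is interior and $g=0$.

Let the sender use $N$ messages according to the corresponding assignment. If message $i$ has positive probability, then $g_i=0$ is the receiver's first-order condition, and concavity makes $z_i$ his best response. Give every other message the belief and action of some message that has positive probability. Let the null set of types who are not then best responding switch to a best message. This is the required equilibrium.
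\end{proof}

\subsection*{Rate Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Let $m_i=\int_{V_i}\rho$. Optimality makes $z_i$ the $\rho$-weighted mean of $V_i$, so $z_i\in\Theta$. Let $d_i$ be the distance from $z_i$ to the nearest other action. Let $R=\max_{\theta\in\Theta}\min_i|\theta-z_i|$, attained at $\theta_0$.

Deleting $z_i$ and assigning $V_i$ to the nearest other action raises the loss by $m_id_i^2$. Adding the action $\theta_0$ then saves at least $R^2/2$ at each state in $B(\theta_0,R/4)\cap\Theta$. This set has volume at least $cR^d$, by convexity. Optimality therefore requires
\begin{equation}\label{eq:swap}
m_id_i^2\ge cR^{d+2}\qquad\text{for all }i.
\end{equation}

We have $\sum_im_i\le C$. Also $\sum_id_i^d\le C$, because the open balls $B(z_i,d_i/2)$ are disjoint. So some $i$ has both $m_i\le Ch^d$ and $d_i\le Ch$, and \eqref{eq:swap} gives $R\le Ch$. This is the outer inclusion.

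The $N$ balls of radius $R$ cover $\Theta$, so $R\ge ch$. Every cell meets another, so $d_i\le2R$. Hence \eqref{eq:swap} gives $m_i\ge ch^d$ for all $i$.

Now take any half-space $\{\nu\cdot\theta\ge t\}$ containing $V_i$, with $|\nu|=1$. The part of $V_i$ with $\nu\cdot\theta\le t+\eta h$ has mass at most $C\eta h^d$, which is below $m_i/2$ for a small constant $\eta$. So the mean satisfies $\nu\cdot z_i\ge t+\eta h/2$. Since $V_i$ is closed and convex, it contains $B(z_i,\eta h/2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Rescale lengths so that $h=1$. The prior keeps its upper and lower bounds, and its Lipschitz constant does not increase. We must show that the error in \eqref{eq:cubic} is $O(|\delta|^3)$, and that the error in \eqref{eq:force} is $O(\epsilon)$ for each action. Undoing the scaling then gives the stated bounds.

Write $z=z^*$ and $z'=z+\delta$, and use primes for the cells and masses of $z'$. By Lemma~\ref{lem:shape}, $B(z_i,c_1)\subset V_i\subset B(z_i,C_1)$. In particular, distinct actions are at least $2c_1$ apart.

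Call $i$ and $j$ \emph{neighbors} if $|z_i-z_j|\le2C_1+10$. Each action has $O(1)$ neighbors. For small $|\delta|$, only the neighbors of $i$ can compete with $i$ in $B(z_i,C_1+2)$, under either menu. Let $t_i$ be the largest $|\delta_j|$ among the neighbors of $i$, including $i$. Then $\sum_it_i^3=O(|\delta|^3)$.

\textbf{(1) Reduction to pairs.} Put $f_i(\theta)=(z_i-\theta)\cdot\delta_i$, so that
\[
|\theta-z_i'|^2=|\theta-z_i|^2+2f_i(\theta)+|\delta_i|^2.
\]
Since $z_i$ is the mean of $V_i$, we have $\int_{V_i}f_i\rho=0$. Therefore
\begin{equation}\label{eq:pairs}
\tfrac12\nabla D(z')\cdot\delta=\sum_im_i'|\delta_i|^2-\sum_{i\ne j}\int_{V_i\cap V_j'}(f_i-f_j)\rho .
\end{equation}

Fix neighbors $i\ne j$. Write $t=t_i$, $S=f_i-f_j$, $\ell=|z_i-z_j|$ and $\nu=(z_i-z_j)/\ell$. Let $x$ be the midpoint of $z_i$ and $z_j$, let $\Pi$ be their bisecting hyperplane, and let $F_{ij}=V_i\cap V_j\subset\Pi$. Near $V_i$, the affine function $S$ and its gradient are $O(t)$. For $\theta=y+\tau\nu$ with $y\in\Pi$,
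\begin{align*}
|\theta-z_j|^2-|\theta-z_i|^2&=2\ell\tau,\\
|\theta-z_j'|^2-|\theta-z_i'|^2&=2\ell\tau-2S(\theta)+|\delta_j|^2-|\delta_i|^2 .
\end{align*}
So $V_i\cap V_j'$ lies in the slab $0\le\tau\le Ct$, and has volume $O(t)$. It follows that replacing $m_i'$ by $m_i$ in \eqref{eq:pairs} costs $O(|\delta|^3)$.

\textbf{(2) Few lines are exceptional.} Fix a large constant $C_2$. Call $y\in\Pi\cap B(z_i,C_1+1)$ \emph{exceptional} if either
\begin{itemize}
\item[(i)] $\big||y-z_l|^2-|y-z_i|^2\big|\le C_2t$ for some neighbor $l\ne i,j$ of $i$; or
\item[(ii)] $\dist(y,\partial\Theta)\le C_2t$.
\end{itemize}
We claim that the exceptional points have $(d-1)$-dimensional measure $O(t)$. Write $y=x+v$, where $v\perp\nu$ and $|v|=O(1)$.

For (i), write $z_l=x+\alpha\nu+p$ with $p\perp\nu$. Then
\[
|y-z_l|^2-|y-z_i|^2=\alpha^2-\ell^2/4+|p|^2-2p\cdot v.
\]
If $|p|$ is below a small constant, the separation of $z_l$ from $z_i$ and $z_j$ gives $|\alpha\pm\ell/2|\ge c_1$. The expression is then bounded away from zero, and (i) fails for small $t$. Otherwise, (i) confines $v$ to a slab of width $O(t)$.

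For (ii), convexity gives $B(x,c_1)\subset\Theta$. So the gauge of $\Theta-x$ is $(1/c_1)$-Lipschitz, and (ii) forces its value at $v$ to be $1+O(t)$. As the gauge is homogeneous and $|v|=O(1)$, this confines $v$ to an interval of length $O(t)$ on each ray from the origin. The claim follows.\footnote{When $d=1$, we have $p=v=0$ and there are no exceptional points.}

\textbf{(3) Integration.} Suppose $y$ is not exceptional and $0\le\tau\le Ct$. If $C_2$ is large enough, then $y+\tau\nu\in\Theta$ exactly when $y\in\Theta$. Moreover, each comparison between $i$ and a third action has the same outcome at $y+\tau\nu$, under either menu, as it has at $y$ under $z$.

Hence the line through $y$ misses $V_i\cap V_j'$ if $y\notin F_{ij}$. If $y\in F_{ij}$, it meets this set in the possibly empty segment
\[
0\le\tau\le\tau(y),\qquad\text{where }\tau(y)=S(y)/\ell+O(t^2).
\]
Since $\rho$ is Lipschitz, the integral of $S\rho$ over this segment is $\rho(y)S(y)_+^2/\ell+O(t^3)$. On an exceptional line, both the integral and $\rho S_+^2/\ell$ are $O(t^2)$. By step (2),
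\[
\int_{V_i\cap V_j'}S\rho=\frac1\ell\int_{F_{ij}}S_+^2\rho+O(t^3).
\]
Adding the pairs $(i,j)$ and $(j,i)$ in \eqref{eq:pairs} proves \eqref{eq:cubic}, with
\[
q(\delta)=2\sum_im_i|\delta_i|^2-2\sum_{i<j}\frac1{|z_i-z_j|}\int_{F_{ij}}(f_i-f_j)^2\rho .
\]

\textbf{(4) The bias.} The sender chooses an action of $z'$ nearest to $\theta+\beta$. If $\theta\in V_i'$ and she chooses $j\ne i$, then $i$ and $j$ are neighbors, and $\theta$ lies within $\epsilon$ of the bisector of $z_i'$ and $z_j'$. So $\E_\omega[\sigma_i]$ differs from the indicator of $V_i'$ only on a set of volume $O(\epsilon)$ within distance $O(1)$ of $z_i$. Since $g_i=2\int\E_\omega[\sigma_i](\theta-z_i')\rho$, we get $|g_i+\nabla_{z_i}D(z')|=O(\epsilon)$.

In the original units this is $O(\epsilon h^d)$ for each of the $N=h^{-d}$ actions, which gives \eqref{eq:force}.
\end{proof}

\subsection*{Constant Bias Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
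\textbf{Proof of (a).} Take any equilibrium, with loss $L=\E|a-\theta|^2$ and set of actions $Z$. Let $U(\theta)=\dist(\theta+b,Z)^2$. As in Proposition~\ref{prop:frag}, $\nabla U=2(\theta+b-a)$ almost surely. Also $\E U=L+|b|^2$.

Fix a smooth $\chi\ge0$, not identically zero, with compact support in the interior of $\Theta$. Since $a=\E[\theta\mid a]$,
\begin{align*}
b\,\E\chi(a)&=\E[(\theta+b-a)\chi(a)]\\
&=\tfrac12\E[\chi(\theta)\nabla U]+\E[(\theta+b-a)(\chi(a)-\chi(\theta))].
\end{align*}
Integration by parts gives $\int\chi\rho\nabla U=-\int U\nabla(\chi\rho)$, so the first term has norm at most $C\,\E U$. By the Cauchy--Schwarz inequality, so does the second. Finally, $\E\chi(a)\ge\E\chi(\theta)-C\sqrt L$. Together these give $c|b|\le C(L+|b|^2)$, which proves (a).

\textbf{Proof of (b).} For an integer $m\ge1$, consider the $C^1$ priors with $L(\rho,\epsilon e)<\epsilon K(\epsilon)/m$ for some $\epsilon<1/m$. It suffices to show that the interior of this set is dense.

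Fix a $C^1$ prior $\rho_0$ and $\alpha>0$. Let $z^*$ be an optimal menu for $\rho_0$ of large size $N$, and put $\epsilon=\alpha h^2$ and $b=\epsilon e$. If the receiver's actions are $z_i+b$, the sender's best response partitions $\Theta$ into the cells $V_i(z)$ of the menu $z$. For $z$ near $z^*$ these actions therefore form an equilibrium under $\rho$ whenever
\[
F^\rho_i(z):=\int_{V_i(z)}(\theta-z_i-b)\rho\,d\theta=0\qquad\text{for all }i.
\]
By Lemma~\ref{lem:shape}, the loss of such an equilibrium is at most $Ch^2=C\epsilon/\alpha$. For large $N$, this is below $\epsilon K(\epsilon)/m$, and $\epsilon<1/m$.

Write $F=F^{\rho_0}$, so that $F_i(z^*)=-m_ib$. A small move of the menu changes each cell by a volume at most proportional to the move, so $F$ is Lipschitz near $z^*$. By Rademacher's theorem it is differentiable at points $\bar z$ arbitrarily close to $z^*$. Choose one so close that $|F_i(\bar z)|\le C\epsilon h^d$ and $B(\bar z_i,ch)\subset V_i(\bar z)$ for all $i$.

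Choose $\mu\in(0,\epsilon h^{d-1})$ that is not an eigenvalue of $DF(\bar z)$. Take smooth functions $\psi_i$, supported in $B(\bar z_i,ch/2)$, with
\[
\int\psi_i=\mu,\qquad\int(\theta-\bar z_i)\psi_i=\mu b-F_i(\bar z).
\]
Using rescalings of a fixed even bump function and of its partial derivatives, we can arrange that $|\psi_i|\le C\epsilon/h$ and $|\nabla\psi_i|\le C\epsilon/h^2$. The supports are disjoint. So for large $N$, $\rho=\rho_0+\sum_i\psi_i$ is a prior with $\|\rho-\rho_0\|_{C^1}\le C\alpha$.

For $z$ near $\bar z$, the support of $\psi_i$ stays in $V_i(z)$, and therefore
\[
F^\rho(z)=F(z)-F(\bar z)-\mu(z-\bar z).
\]
This map vanishes at $\bar z$ and has an invertible derivative there. It thus has Brouwer degree $\pm1$ on a small ball about $\bar z$. For every $\rho'$ uniformly close to $\rho$, the map $F^{\rho'}$ has the same degree, and hence a zero in that ball. So $\rho$ is an interior point of the set in question. Since $\alpha$ was arbitrary, the interior is dense.
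\end{proof}

\end{document}
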